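\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defiEnd}{\hfill\ensuremath{\triangleleft}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\zip}{\mathsf{zip}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{init}

\begin{document}

\title{Comparing Mixed Zip Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zip specifications define streams by recursion, prefixing and interleaving.
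If all interleavings have the same arity, they define the automatic
sequences, and their equivalence is decidable. Grabmayer, Endrullis,
Hendriks, Klop and Moss left open whether this remains true when arities are
mixed. We show that it does, even if sum and convolution product are added
to the format. The reason is that every valid equation belongs to a finite
set of equations which the specification preserves up to congruence. For
the original format we also prove that different streams differ at a
position of polynomial bit length, which places the problem in
$\mathsf{coNP}$.
\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}

Recursive equations are the usual way of giving a finite description of a
stream. Examples include linear recurrences, behavioural differential
equations~\cite{Rut03}, divide-and-conquer recurrences~\cite{AS92}, and the
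functional equations of enumerative combinatorics~\cite{FS09}. For each
such format one would like to decide whether two specifications describe
the same stream.

A particularly small format was studied by Grabmayer, Endrullis, Hendriks,
Klop and Moss~\cite{GEHKM12}. Its operations are prefixing a letter, and
the operation $\zip_k$ which interleaves $k$ streams. For a single arity
$k$ the definable streams are the $k$-automatic sequences, and equivalence
is decided by comparing two finite observation graphs. Specifications that
use several arities are called \emph{zip-mix specifications}. They define
the strictly larger class of \emph{mix-automatic sequences}, which are
generated by finite automata that choose the base of the next digit
according to their current state. Whether their equivalence is decidable
was left open in~\cite{GEHKM12}, and asked again for the automata
in~\cite{EGH13}. We are not aware of an earlier answer. It is known that the
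problem becomes undecidable when projections, such as taking the entries at
even positions, are added~\cite{GEHKM12}.

Decision procedures for neighbouring formats work in a finite-dimensional
vector space, as for $k$-regular sequences~\cite{AS92}, or in a polynomial
ring with finitely many variables, as for algebraic series~\cite{BCNSW23}
and the stream products of~\cite{BG21,Cle26}. Mixed arities provide neither.
In terms of generating functions, one specification may relate $f(z)$ to
both $f(z^2)$ and $f(z^3)$. Unfolding it involves the series
$f(z^{2^a3^b})$, and their number grows with the depth of the unfolding.

Our approach has a parallel in the work of Bonsangue, Hansen, Kurz and Rot on
presenting distributive laws~\cite{BHKR15}. They show that a behavioural
specification on free terms passes to the quotient by a set of equations
exactly when it \emph{preserves} these equations. Only the generating
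equations have to be unfolded, and the results need only agree up to the
congruence which they generate. In~\cite{BHKR15} the equations are given in
advance. Here they are the unknown, and we define a notion of preservation
in such a way that a finite preserved set can always be found.

The main result of this paper is that this proof method is complete for
specifications built from prefixing, sum, convolution product and zips of
arbitrary arities, over any field (Theorem~\ref{thm:main}). Equivalence is
therefore decidable over computable fields, which answers the question
of~\cite{GEHKM12,EGH13}. As a further application, it is decidable whether
two classes of unordered trees of bounded degree, given by recursive
specifications, have the same counting sequence. Without convolution we
obtain an explicit bound. Two different streams of a zip-mix specification
with $n$ equations and arities at most $\beta$ differ before position
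$(2n+2)\beta^{4nr}$, where $r\geq 1$ bounds the number of primes dividing
the arities. Zip-mix equivalence is thus in $\mathsf{coNP}$.

\textit{Outline.} Section~\ref{sec:spec} introduces polynomial
specifications and translates the other formats into them.
Section~\ref{sec:pres} defines preservation and proves the main theorem.
The bounds for linear specifications are in Section~\ref{sec:linear}, and
Section~\ref{sec:conc} discusses related work and remaining questions.

%------------------------------------------------------------------
\section{Streams, Zips and Specifications}\label{sec:spec}

\subsection{Basic Definitions}

Let $K$ be a field. We identify a stream $(f_0,f_1,\dots)$ over $K$ with the
power series $f=\sum_N f_Nz^N\in K[[z]]$. Its \emph{order} $\ord f$ is the
position of its first nonzero entry, with $\ord 0=\infty$. Sum and
convolution product are the ring operations of $K[[z]]$. Prefixing and
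interleaving are
\begin{equation}\label{eq:ops}
  c:f \;=\; c+zf, \qquad\qquad
  \zip_k(g_0,\dots,g_{k-1}) \;=\; \sum_{j=0}^{k-1}z^jg_j(z^k).
\end{equation}
We call $f(z^m)$ a \emph{dilation} of $f$. Its order is $m\cdot\ord f$.

Fix primes $p_1,\dots,p_r$ with $r\geq1$, and let $M$ be the multiplicative
monoid which they generate. For $m\in M$ we write $|m|$ for the number of
prime factors of $m$, counted with multiplicity. Terms in $n\geq 1$ stream
variables are represented by the elements of the polynomial ring
\[
  A \;=\; K[z][\,x_{i,m}\mid 1\leq i\leq n,\ m\in M\,],
\]
where $x_{i,m}$ stands for the dilation of the $i$-th stream by $m$. For
$l\in M$, let $\sigma_l\colon A\to A$ be the $K$-algebra homomorphism with
$\sigma_l(z)=z^l$ and $\sigma_l(x_{i,m})=x_{i,lm}$. By~\eqref{eq:ops}, every
term built from variables, constants, prefixing, sum, product and zips with
arities in $M$ is represented by an element of $A$.

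\begin{definition}\label{def:spec}
A \emph{(polynomial) specification} is a system of equations
\[
  x_{i,1}=P_i \qquad (1\leq i\leq n),
\]
where $P_i\in A$, and the monomials $1,x_{1,1},\dots,x_{n,1}$ have
coefficient zero in each $P_i$. (Their multiples, such as $z$, $zx_{1,1}$ or
$x_{1,1}^2$, may occur.) The specification is \emph{linear} if each $P_i$ has
total degree at most one in the variables $x_{j,m}$. A \emph{solution} is a
tuple $f_1,\dots,f_n\in zK[[z]]$ which satisfies the equations when
$x_{j,m}$ is replaced by $f_j(z^m)$.
\defiEnd
\end{definition}

\begin{lemma}\label{lm:unique}
Every specification has exactly one solution. If $K$ is computable, so are
the entries of the solution, uniformly in the specification.
\end{lemma}

\begin{proof}
The $P_i$ define a map from $(zK[[z]])^n$ to itself. If two tuples agree
modulo $z^N$, where $N\geq1$, then their images agree modulo $z^{N+1}$. This
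is clear for the monomial $z$. For a monomial $x_{j,m}$ it holds because
$m\geq2$, and for a product of two or more factors it holds because each
factor lies in $zK[[z]]$. The map is thus a contraction. Its unique fixed
point is the limit of the iterates of the zero tuple, and each iteration
determines a further entry.
\end{proof}

Given a specification, we write $\sem{-}\colon A\to K[[z]]$ for evaluation
at its solution. This is a homomorphism of $K[z]$-algebras, and
\begin{equation}\label{eq:dilate}
  \sem{\sigma_l g}(z)=\sem{g}(z^l).
\end{equation}
An element $g\in A$ is read as the equation $g=0$, so that congruences on
terms become ideals of $A$. Two ideals will be used throughout:
\[
  \pp=\{g\in A\mid \sem g=0\}, \qquad\qquad
  I=(\,\sigma_mE_i\mid 1\leq i\leq n,\ m\in M\,),
\]
where $E_i=x_{i,1}-P_i$. The ideal $\pp$ consists of the \emph{valid}
equations. It is prime, since $K[[z]]$ is a domain, and
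by~\eqref{eq:dilate} we have $g\in\pp$ if and only if $\sigma_lg\in\pp$.
Calculating modulo $I$ amounts to unfolding the specification, and
$I\subseteq\pp$. The \emph{equivalence problem} asks, given a specification
and $g\in A$, whether $g\in\pp$. Two separate specifications are compared by
taking their disjoint union.

\begin{example}\label{ex:bde}
Consider behavioural differential equations $f_i=c_i:t_i$, where the terms
$t_i$ use the variables $f_j$ and all of the above operations. In the
unknowns $f_i-c_i$, every right-hand side is a multiple of $z$. Hence these
equations form a specification in the sense of Definition~\ref{def:spec}.
\defiEnd
\end{example}

\begin{example}[Unordered trees]\label{ex:trees}
Let $f$ count, by number of nodes, the unlabelled rooted trees in which
every node has at most three unordered children. By P\'olya's
theorem~\cite[Chapter~I]{FS09},
\[
  f(z)=z\Bigl(1+f(z)+\frac{f(z)^2+f(z^2)}2
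       +\frac{f(z)^3+3f(z)f(z^2)+2f(z^3)}6\Bigr).
\]
More generally, a \emph{bounded tree specification} defines finitely many
classes of trees. Each class is a finite disjoint union of constructions,
and a construction consists of a root and a fixed finite list of
components. Each component is a multiset or a cycle of a fixed number $k$ of
trees from one of the classes. Such a component is counted by a cycle index
polynomial in $f_j(z),\dots,f_j(z^k)$, and the root contributes a factor
$z$. The generating functions of the classes therefore solve a polynomial
specification over $\bbQ$.
\defiEnd
\end{example}

\subsection{Zip-Mix Specifications and Automata}\label{ssec:zipmix}

We identify the letters of a finite alphabet with distinct integers, and
take $K=\bbQ$. A \emph{zip-mix specification} has, for each of its $n$
variables $X$, one equation
\[
  X=a:Y \qquad\text{or}\qquad X=\zip_k(Y_0,\dots,Y_{k-1}) \quad (k\geq2).
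\]
The productive specifications of~\cite{GEHKM12} take this form after naming
subterms and removing equations $X=Y$. Productivity implies that following
first arguments of zips always leads to a prefix equation. This determines
the first letter $h(X)$ of each stream, and it is the only consequence of
productivity that we use. For $f_X=X-h(X)$, the two kinds of equations
become
\begin{align}
  f_X(z)&=h(Y)z+zf_Y(z),\label{eq:cons}\\
  f_X(z)&=\sum_{j=1}^{k-1}h(Y_j)z^j+\sum_{j=0}^{k-1}z^jf_{Y_j}(z^k).
  \label{eq:zip}
\end{align}

A \emph{mix-automaton} (called mix-DFAO in~\cite{EGH13}) has $n$ states.
Each state $X$ has an output letter $h(X)$, a base $k\geq2$, and successor
states $Y_0,\dots,Y_{k-1}$. The stream generated by $X$ is given by
\begin{equation}\label{eq:automaton}
  X(0)=h(X), \qquad X(kN+j)=Y_j(N) \quad (0\leq j<k,\ \ kN+j>0).
\end{equation}
The series $f_X=X-h(X)$ again satisfy~\eqref{eq:zip}.

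In both cases we obtain a linear specification with $n$ equations. The
streams $X$ and $Y$ are equal if and only if $h(X)=h(Y)$ and $f_X=f_Y$.

%------------------------------------------------------------------
\section{Preservation of Equations}\label{sec:pres}

Throughout this section we fix a polynomial specification. We first state
the proof method and the main theorem. The two lemmas needed for
completeness follow, and we end with consequences and examples.

\subsection{Certificates}

For $G\subseteq A$, let $G^{\uparrow}$ be the congruence generated by the
proper dilations of the equations in $G$, that is, the ideal
\[
  G^{\uparrow}=(\,\sigma_lg\mid g\in G,\ l\in M,\ l>1\,).
\]

\begin{definition}\label{def:pres}
The specification \emph{preserves} $G\subseteq A$ \emph{with multiplier}
$s\in A$ if
\begin{equation}\label{eq:pres}
  sg\in I+G^{\uparrow} \qquad\text{for all } g\in G.
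\end{equation}
A \emph{certificate} is a finite set $G$ together with such a multiplier
$s$, where $\sem s\neq0$ and $\ord\sem g>\ord\sem s$ for all $g\in G$.
\defiEnd
\end{definition}

Condition~\eqref{eq:pres} has the same form as the preservation condition
of~\cite{BHKR15}: after unfolding, each generating equation follows from the
generating equations by congruence. There are two differences. Dilations
take the place of derivatives, and a nonzero factor may be cancelled. In
exchange for the cancellation, finitely many initial entries have to be
inspected.

\begin{theorem}\label{thm:main}
For every $g_0\in A$, the following are equivalent.
\begin{enumerate}
\item The equation $g_0$ is valid.
\item There is a certificate $(G,s)$ with $g_0\in G$.
\end{enumerate}
\end{theorem}

We say that $g$ lies \emph{locally} in an ideal $J$ if $sg\in J$ for some
$s\in A\setminus\pp$. Since $\pp$ is prime, the elements lying locally in
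$J$ form an ideal $J^*$, and $J^{**}=J^*$.

\subsection{Equations in a Window}

For $k\geq0$, consider the finite set
\[
  W_k=\{\,m\in M\mid k\leq|m|\leq2k\,\},
\]
which we call a \emph{window}, and let
$A_k=K[z][\,x_{i,m}\mid 1\leq i\leq n,\ m\in W_k\,]$. The windows move away
from $1$ as they grow, and $W_kW_{k'}\subseteq W_{k+k'}$. These two
properties allow finitely many equations to account, through their
\emph{proper} dilations, for all valid equations in all distant windows.

\begin{lemma}\label{lm:basis}
There are a finite set $H\subseteq\pp$ and a number $k_0$ such that, for all
$k>k_0$, every element of $\pp\cap A_k$ lies locally in $H^{\uparrow}$.
\end{lemma}

\begin{proof}
Order the variables $x_{i,m}$ first by the integer $m$ and then by $i$. Each
$\sigma_l$ preserves this order. The \emph{leader} of
$g\in A\setminus K[z]$ is the largest variable $v$ that occurs in $g$. The
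\emph{degree} of $g$ is its degree $d$ in $v$, and its \emph{initial}
$\init(g)$ is the coefficient of $v^d$. We call $g$ \emph{regular} if
$g\in\pp$ and $\init(g)\notin\pp$.

Consider all pairs $(k,g)$ with $g\in A_k$ regular. If $g$ has leader
$x_{i,m}$ and degree $d$, where $m=p_1^{e_1}\cdots p_r^{e_r}$, then we give
the pair the \emph{sort} $i$ and the \emph{index}
\[
  \bigl(e_1,\dots,e_r,\ |m|-k,\ 2k-|m|,\ d\bigr)\in\bbN^{r+3}.
\]
By Dickson's lemma~\cite{Dic13}, a subset of $\bbN^{r+3}$ has only finitely
many minimal elements in the componentwise order. For each sort, choose one
pair for each minimal index of that sort. Let $H$ consist of the polynomials
in the chosen pairs, and let $k_0\geq 0$ be an upper bound on their first
components.

Let $k>k_0$ and $g\in\pp\cap A_k$. We proceed by induction on the leader of
$g$, and for a fixed leader on the degree. Elements of $K[z]$ count as
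smallest. If $g\in K[z]$, then $g=\sem g=0$. Otherwise, let $g$ have leader
$v=x_{i,m}$ and degree $d$.

If $\init(g)\in\pp$, then $\init(g)$ and $g-\init(g)v^d$ are smaller
elements of $\pp\cap A_k$. Both lie locally in $H^{\uparrow}$, and hence so
does $g$.

If $\init(g)\notin\pp$, then $g$ is regular. There is a chosen pair $(k',h)$
of sort $i$ whose index is at most that of $(k,g)$. Let $h$ have leader
$x_{i,m'}$ and degree $d'$. Comparing the indices gives $m=lm'$ for some
$l\in M$, as well as $d'\leq d$ and
\[
  k-k'\;\leq\;|l|\;\leq\;2(k-k').
\]
Thus $l\in W_{k-k'}$, and $l>1$ because $k>k'$. It follows that $\sigma_lh$
belongs to $\pp\cap A_k$ and to $H^{\uparrow}$. It has leader $v$, degree
$d'$, and initial $c=\sigma_l(\init(h))\notin\pp$. The polynomial
\[
  cg-\init(g)\,v^{d-d'}\,\sigma_lh
\]
is a smaller element of $\pp\cap A_k$, so it lies locally in $H^{\uparrow}$.
The same then holds for $cg$, and therefore for $g$.
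\end{proof}

\subsection{Unfolding into a Window}

The second lemma moves an arbitrary valid equation into a distant window. If
no $P_i$ contains an undilated variable, this is just repeated substitution.
In general the streams depend only algebraically on their dilations, and we
use the following standard property of simple roots.

\begin{lemma}\label{lm:root}
Let $F\subseteq L$ be fields, let $Y=(Y_1,\dots,Y_N)$, and let
$Q_1,\dots,Q_N\in F[Y]$. Suppose that $y\in L^N$ is a common root of the
$Q_j$ at which their Jacobian matrix is invertible. For each $g\in F[Y]$
with $g(y)=0$ there is $s\in F[Y]$ with $s(y)\neq0$ and
$sg\in(Q_1,\dots,Q_N)$.
\end{lemma}

\begin{proof}
Write the column of the $Q_j$ as $C(Y)(Y-y)$, where $C$ is a square matrix
over $L[Y]$. Then $C(y)$ is the Jacobian matrix at $y$, so $t=\det C$
satisfies $t(y)\neq0$. Multiplying by the adjugate of $C$ shows that each
$t\,(Y_j-y_j)$ lies in the ideal generated by the $Q_j$ in $L[Y]$. As
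$g(y)=0$, we get $tg=\sum_ja_jQ_j$ with $a_j\in L[Y]$. Expand the
coefficients in a basis $(\omega)$ of $L$ over $F$, so that
$t=\sum_\omega\omega t_\omega$ and $a_j=\sum_\omega\omega a_{j,\omega}$ with
$t_\omega,a_{j,\omega}\in F[Y]$. Then $t_\omega g=\sum_ja_{j,\omega}Q_j$ for
every $\omega$, and at least one $t_\omega$ does not vanish at $y$.
\end{proof}

\begin{lemma}\label{lm:unfold}
Let $g\in\pp$. For all sufficiently large $k$, the element $g$ lies locally
in the ideal $I+(\pp\cap A_k)A$.
\end{lemma}

\begin{proof}
Take any $k\geq1$ such that $|m|\leq k$ for all variables $x_{j,m}$ of
$g,P_1,\dots,P_n$. Let $Y$ be the list of variables $x_{i,m}$ with $|m|<k$.
For each of them we have the equation $\sigma_mE_i$. These equations and $g$
belong to $A_k[Y]$.

Let $F$ be the fraction field of $\sem{A_k}$ inside $L=K((z))$. Evaluating
coefficients gives a map $A_k[Y]\to F[Y]$, written $q\mapsto\bar q$, whose
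kernel is generated by $\pp\cap A_k$. The point $y=\sem Y$ is a root of
$\bar g$ and of all $\overline{\sigma_mE_i}$.

The variable $x_{j,m'}$ can occur in $\sigma_mE_i$ only if $m$ divides $m'$.
The Jacobian matrix at $y$ is therefore block triangular, with one diagonal
block for each $m$. The entries of that block are
\[
  \delta_{ij}-\sem{\partial P_i/\partial x_{j,1}}(z^m).
\]
By Definition~\ref{def:spec}, the block is congruent to the identity matrix
modulo $z$. Hence the Jacobian matrix is invertible.

Lemma~\ref{lm:root} now expresses a multiple of $\bar g$, by a factor that
does not vanish at $y$, as a combination of the $\overline{\sigma_mE_i}$.
After clearing denominators, all polynomials in this identity have
coefficients in $\sem{A_k}$, and we lift them to $A_k[Y]$. This gives $s$
with $\sem s=\bar s(y)\neq0$ and $sg\in I+(\pp\cap A_k)A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
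Suppose that $g_0$ is valid. Take $H$ and $k_0$ from Lemma~\ref{lm:basis},
and put $G=H\cup\{g_0\}$. This is a finite subset of $\pp$, so there is one
$k>k_0$ for which Lemma~\ref{lm:unfold} applies to all of its elements.
Together, the two lemmas show that each $g\in G$ lies locally in
$I+G^{\uparrow}$, say with factor $s_g\notin\pp$. The product $s$ of the
$s_g$ satisfies~\eqref{eq:pres} and $\sem s\neq0$. Since $\ord\sem g=\infty$
for all $g\in G$, the pair $(G,s)$ is a certificate.

Conversely, let $(G,s)$ be a certificate with $g_0\in G$. Choose $g\in G$
for which $N=\ord\sem g$ is least, and assume that $N$ is finite.
By~\eqref{eq:dilate}, every element of $I+G^{\uparrow}$ evaluates to a
series of order at least $2N$. Condition~\eqref{eq:pres} then gives
$\ord\sem s+N\geq2N$, which contradicts $N>\ord\sem s$. Hence all equations
in $G$ are valid.
\end{proof}

\begin{corollary}\label{cor:decidable}
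Over a computable field, the equivalence problem for polynomial
specifications is decidable. In particular, it is decidable whether
\begin{enumerate}
\item two productive zip-mix specifications, or two mix-automata, define the
  same stream;
\item two systems of behavioural differential equations with sum,
  convolution product and zips define the same stream;
\item two classes given by bounded tree specifications have equally many
  trees of each size.
\end{enumerate}
\end{corollary}

\begin{proof}
We run two searches in parallel. The first computes the entries of
$\sem{g_0}$ and stops at a nonzero one. The second enumerates finite sets
$G\ni g_0$, elements $s\in A$, numbers $t$, and for each $g\in G$ a finite
$A$-linear combination of generators of $I+G^{\uparrow}$. It stops if each
combination equals $sg$, the series $\sem s$ has order $t$, and the entries
of each $\sem g$ at positions $0,\dots,t$ vanish. These tests are effective
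by Lemma~\ref{lm:unique}. By Theorem~\ref{thm:main}, exactly one of the two
searches stops. The three special cases follow from
Section~\ref{ssec:zipmix} and Examples~\ref{ex:bde} and~\ref{ex:trees}.
\end{proof}

We give two small certificates. The stream variables are written
$a,b,u,v$, with the dilation as a subscript.

\begin{example}\label{ex:smooth}
Consider the specification
\[
  a_1=z+a_2,\qquad b_1=z+b_3,\qquad u_1=b_1+u_2,\qquad v_1=a_1+v_3.
\]
Both $u$ and $v$ describe the characteristic stream of the numbers $2^i3^j$.
The former removes all factors $2$ first, and the latter all factors $3$, so
the two unfoldings drift arbitrarily far apart. Nevertheless the single
equation $g=u_1-v_1$ is preserved. Modulo $I$ we have
\[
  g-\sigma_2g-\sigma_3g+\sigma_6g\;\equiv\;(b_1-b_3)-(a_1-a_2)\;\equiv\;0.
\]
Since $\sem g$ has no constant term, $(\{g\},1)$ is a certificate.
\defiEnd
\end{example}

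\begin{example}\label{ex:ones}
The stream $(0,1,1,\dots)$ is specified in bases $2$ and $3$ by
\[
  u_1=z+(1+z)u_2,\qquad v_1=z+z^2+(1+z+z^2)v_3.
\]
To prove $g_0=u_1-v_1$, we add the auxiliary equations $g_1=(1-z)u_1-z$ and
$g_2=(1-z)v_1-z$. Modulo $I$ we have $g_1\equiv\sigma_2g_1$ and
$g_2\equiv\sigma_3g_2$, and moreover $(1-z)g_0=g_1-g_2$. Hence
$(\{g_0,g_1,g_2\},1-z)$ is a certificate.
\defiEnd
\end{example}

%------------------------------------------------------------------
\section{Bounds for Linear Specifications}\label{sec:linear}

The use of Dickson's lemma gives no bound on the size of a certificate. For
linear specifications we can replace it by a dimension count, which relates
a stream to its own dilations without any auxiliary equations. The count
needs an initial segment of $M$ with a small boundary. Let $\Psi(L)$ be the
number of $m\in M$ with $m\leq L$.

\begin{lemma}\label{lm:folner}
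For all integers $n\geq1$ and $\beta\geq2$, there is an integer $L$ with
$1\leq L\leq\beta^{4nr-1}$ and
$\Psi(\beta L)\leq\bigl(1+\frac1{2n}\bigr)\Psi(L)$.
\end{lemma}

\begin{proof}
Every $m\in M$ is a product $ab^2$, where $b\in M$ and $a$ is one of the
$2^r$ squarefree elements of $M$. Hence $\Psi(L^2)\leq2^r\Psi(L)$ for all
$L$. Put $J=2nr$. If the desired inequality failed for all $L=\beta^j$ with
$J\leq j<2J$, we would get the contradiction
\[
  \Psi(\beta^{2J})>\Bigl(1+\frac1{2n}\Bigr)^{2nr}\Psi(\beta^J)
  \geq2^r\Psi(\beta^J).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:linear}
Consider a linear specification whose right-hand sides have degree at most
$d\geq1$ in $z$, and contain only variables $x_{j,m}$ with $m\leq\beta$,
where $\beta\geq2$. Let $g$ be a $K$-linear combination of
$x_{1,1},\dots,x_{n,1}$. If $\sem g\neq0$, then
\[
  \ord\sem g\;\leq\;(2n+2)\,d\,\beta^{4nr-1}.
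\]
\end{theorem}

\begin{proof}
Take $L$ from Lemma~\ref{lm:folner}, and put $D=(2n+1)dL$. Below, $m$ ranges
over the elements of $M$ up to $L$. For polynomials $u_m,v_{i,m}\in K[z]$ of
degree at most $D$, let
\[
  R=\sum_m\Bigl(u_m\,\sigma_mg+\sum_{i=1}^nv_{i,m}\,\sigma_mE_i\Bigr).
\]
This expression is affine in the variables $x_{j,m'}$ with $m'\leq\beta L$,
and its degree in $z$ is at most $D+dL$. The requirement that none of these
variables occurs in $R$ is a homogeneous linear system in the coefficients
of the $u_m$ and $v_{i,m}$. The number of its equations is at most
\[
  n\Psi(\beta L)(D+dL+1)\;\leq\;(n+\tfrac12)\Psi(L)(D+dL+1)
  \;<\;(n+1)\Psi(L)(D+1),
\]
where the last step uses $(n+\frac12)dL=D/2$. The right-hand side is the
number of unknowns. So there is a nontrivial choice with $R\in K[z]$.

We claim that some $u_m$ is nonzero. Otherwise, take the least $m$ for which
the row $(v_{1,m},\dots,v_{n,m})$ is nonzero. The coefficients of
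$x_{1,m},\dots,x_{n,m}$ in $R$ form the product of this row with the matrix
$\bigl(\delta_{ij}-\sigma_m(\partial P_i/\partial x_{j,1})\bigr)_{ij}$ over
$K[z]$. That matrix is congruent to the identity modulo $z$, so the product
is nonzero. This contradicts $R\in K[z]$.

Let $f=\sem g$ and $N=\ord f$. Evaluating $R$ gives
\begin{equation}\label{eq:annihilator}
  \sum_mu_m(z)f(z^m)=R(z).
\end{equation}
Suppose that $N>D+dL$, and let $m_0$ be least with $u_{m_0}\neq0$. The
summand for $m_0$ has order at least $N$ and at most $D+m_0N<(m_0+1)N$. All
other summands have order at least $(m_0+1)N$. The left-hand side
of~\eqref{eq:annihilator} is thus nonzero and has order at least $N$, which
is impossible for a polynomial of degree at most $D+dL$. We conclude that
$N\leq D+dL=(2n+2)dL$.
\end{proof}

\begin{corollary}\label{cor:conp}
Consider a productive zip-mix specification with $n$ variables, or a
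mix-automaton with $n$ states. Suppose that its arities are at most
$\beta\geq2$ and have at most $r\geq1$ prime divisors in total. If two of
its streams are different, they differ at a position below
$(2n+2)\beta^{4nr}$. Both equivalence problems are in $\mathsf{coNP}$.
\end{corollary}

\begin{proof}
If the first letters agree, apply Theorem~\ref{thm:linear} with $d=\beta-1$
to the system~\eqref{eq:cons}--\eqref{eq:zip} and the difference $f_X-f_Y$.
This proves the bound. As $n$, $\beta$ and $r$ are at most the size of the
input, a position of disagreement can be guessed in binary.

The letter at a position $N$ is computed by following the equations. At
position $0$ it is given by $h$. A zip equation or an automaton step at
least halves the position, and a prefix equation decreases it by one. After
$n$ consecutive prefix equations we are on a cycle of such equations, and
the letter is found by reducing the position modulo the length of the cycle.
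The computation therefore takes polynomial time.
\end{proof}

\begin{example}
Let $Z=0:Z$, $X_0=1:Z$ and $X_{j+1}=\zip_\beta(Z,\dots,Z,X_j)$. The stream
$X_j$ differs from $Z$ only at position $\beta^j-1$. With $n$ variables, the
first difference can thus occur at position $\beta^{n-2}-1$. For fixed $r$,
the exponent in Corollary~\ref{cor:conp} is optimal up to a constant factor.
\defiEnd
\end{example}

For a bounded number of primes, for instance for automata that mix binary
and ternary digits, all positions up to the bound can be compared at once.

\begin{proposition}\label{prop:corp}
For every fixed $r$, equivalence of mix-automata whose bases have at most
$r$ prime divisors in total is in $\mathsf{coRP}$.
\end{proposition}

\begin{proof}
Let $B$ be the bound of Corollary~\ref{cor:conp}, and put
$T(X,m,t)=\sum_{N<t}X(N)z^{mN}$. The streams $X$ and $Y$ are equal if and
only if $T(X,1,B)=T(Y,1,B)$. For $t\leq1$ the polynomial $T(X,m,t)$ is a
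constant. For $t\geq2$, equation~\eqref{eq:automaton} gives
\[
  T(X,m,t)=h(X)-h(Y_0)+\sum_{j=0}^{k-1}z^{mj}\,
     T\bigl(Y_j,\,mk,\,\lceil(t-j)/k\rceil\bigr).
\]
In every triple reached from $(X,1,B)$, the number $t$ counts the elements
of $\{0,\dots,B-1\}$ in some residue class modulo $m$. Hence $t$ is
$\lfloor B/m\rfloor$ or $\lceil B/m\rceil$, and $m\leq\beta B$. There are at
most $2n(1+\log_2(\beta B))^r$ such triples, and the powers $z^{mj}$ are
obtained by repeated squaring. The difference $T(X,1,B)-T(Y,1,B)$ is
therefore computed by an arithmetic circuit over the integers of polynomial
size. Testing whether such a circuit computes the zero polynomial is in
$\mathsf{coRP}$~\cite{IM83}.
\end{proof}

%------------------------------------------------------------------
\section{Discussion and Conclusion}\label{sec:conc}

We have shown that every valid equation between polynomially specified
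streams is contained in a finite preserved set. This decides the equivalence
of zip-mix specifications, also in the presence of sum and convolution. In
the linear case we obtained a singly exponential bound on the first
position of disagreement.

Definition~\ref{def:pres} resembles the preservation condition
of~\cite{BHKR15}, but it is not an instance of it, and our proofs do not
depend on the categorical results of that paper. Searching for a finite base
that justifies itself is a method which goes back to Caucal~\cite{Cau90},
and was used for context-free processes in~\cite{CHS95}. Boreale and
Gorla~\cite{BG21} and Clemente~\cite{Cle26} find such bases for streams and
series by means of Hilbert's basis theorem, which does not apply to the ring
$A$. The reduction by leaders and initials in Lemma~\ref{lm:basis} is the
characteristic set method of differential and difference
algebra~\cite{Rit50,Coh65}. What we add to it is the family of receding
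windows, which ensures that only proper dilations are used in the reduction.

Reducing a zero test to a bound on the order is familiar for differentially
algebraic series~\cite{DL84}, and for series defined with one difference
operator~\cite{HP21}. Linear equations in the dilations by powers of one
base are known as Mahler equations, and the comparison of orders at the end
of the proof of Theorem~\ref{thm:linear} is standard for them, see for
example~\cite{CDDM18}. The dimension count in that proof follows Tamari's
argument for common multiples in rings of amenable groups~\cite{Tam54}.
Series which satisfy two separate Mahler equations in multiplicatively
independent bases are rational in characteristic zero~\cite{AB17,SS19}.
This does not carry over to systems that mix the bases, as
Example~\ref{ex:smooth} shows.

Several questions remain. We have no complexity bound for nonlinear
specifications, and we do not know whether zip-mix equivalence is decidable
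in deterministic polynomial time, or whether the factor $r$ in the exponent
of Corollary~\ref{cor:conp} is needed. Unordered trees of unbounded degree
lead to equations with infinitely many primes, to which neither of our two
arguments applies.

\end{document}
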